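\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\dist}{\mathrm{dist}}

\title{An Asymptotically Exact Duality\\ between Small and Large Quasi-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(n)$ be the largest integer such that every source-free $n$-vertex digraph has a quasi-kernel of size at most $n-S(n)$. Let $\lam(k)$ be the largest real such that every vertex-weighted digraph on at most $k$ vertices has a quasi-kernel $Q$ for which $N^+[Q]$ carries at least a $\lam(k)$ fraction of the weight. We prove that
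\[S(n)=(1+o(1))\min_{k\ge 1}\{k+n\lam(k)\},\]
and that dropping the weights changes $\lam$ by a factor of at most $4$. It follows that the small and large quasi-kernel problems are equivalent at every rate of growth. This strengthens a theorem of Spiro, which treats power functions up to unspecified constants.

We also go past the exponent $3/4$ of Wang and Chen under a degree condition: for each $\delta>0$ there is $\ep>0$ such that every large $n$-vertex digraph with maximum out-degree at most $n^{1-\delta}$ has a quasi-kernel with $|N^+[Q]|\ge n^{3/4+\ep}$.
\end{abstract}

\section{Introduction}
All digraphs in this paper are finite and loopless, and opposite arcs are allowed. For a set $A$ of vertices in a digraph $D$, let $N^+_D[A]$ consist of $A$ and all out-neighbors of its vertices, and put $N^+_D(A)=N^+_D[A]\sm A$. We say that $A$ \emph{covers} the vertices of $N^+_D[A]$, and we omit the subscript when no confusion can arise. A set is \emph{independent} if it spans no arc, and $D$ is \emph{source-free} if each vertex has an in-neighbor.

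\begin{defn}
A \emph{quasi-kernel} of $D$ is an independent set $Q$ with $N^+[N^+[Q]]=V(D)$.
\end{defn}

Quasi-kernels always exist, by a theorem of Chv\'atal and Lov\'asz~\cite{CL}. We study two extremal functions attached to them:
\begin{itemize}
\item for $n\ge 2$, $S(n)$ is the largest integer such that every source-free $n$-vertex digraph has a quasi-kernel $Q$ with $|Q|\le n-S(n)$;
\item for $n\ge 1$, $L(n)$ is the largest integer such that every $n$-vertex digraph has a quasi-kernel $Q$ with $|N^+[Q]|\ge L(n)$.
\end{itemize}
The Small Quasi-kernel Conjecture of P.L.\ Erd\H{o}s and Sz\'ekely is the statement $S(n)\ge n/2$ (see the survey~\cite{survey}), and the Large Quasi-kernel Conjecture of Spiro~\cite{SpiroGen} is the statement $L(n)\ge n/2$. After work of Rutschmann~\cite{Rut} and Spiro~\cite{SpiroEq}, the best general bounds in the literature are
\begin{equation}\label{eq:WC}
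L(n)=\Omega(n^{3/4}),\qquad S(n)=\Omega(n^{4/5}),
\end{equation}
due to Wang and Chen~\cite{WC}.

Several results relate the two functions. For linear bounds, Spiro~\cite{SpiroGen} passed from $S$ to $L$. In the other direction Ai, Gutin, Liu, and Meng~\cite{AGLM}, sharpening Ai, Liu, and Peng~\cite{ALP}, proved for $0<\theta\le 1/2$ that
\begin{equation}\label{eq:AGLM}
L(n)\ge \theta n\text{ for all }n\quad\Longrightarrow\quad S(n)\ge \theta n\text{ for all }n\ge2.
\end{equation}
Rutschmann~\cite{Rut} showed that $L\ge g$, with $g$ non-decreasing, implies $S(n)=\Omega(g(\lceil(2-\sqrt2)n\rceil))$. Most recently, Spiro~\cite{SpiroEq} proved for $0<\alpha<1$ that $L(n)=\Omega(n^\alpha)$ if and only if $S(n)=\Omega(n^{1/(2-\alpha)})$.

Our main result is an asymptotic formula for $S$ which assumes nothing about how these functions grow. It is stated in terms of the weighted version of $L$.

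\begin{defn}
Let $\lam(k)$ be the minimum of $\max_Q w(N^+[Q])$ over all digraphs $G$ with at most $k$ vertices and all weightings $w:V(G)\to[0,1]$ of total weight $1$, where $Q$ ranges over the quasi-kernels of $G$. For real $x\ge 0$ let
\[\Phi(x)=\min_{k\ge 1}\{k+x\lam(k)\}.\]
\end{defn}

\begin{thm}\label{thm:main}
The following hold.
\begin{itemize}
\item[(a)] $S(n)=(1+o(1))\Phi(n)$ as $n\to\infty$. Moreover, for every $n\ge 2$,
\[\Big(1-4\sqrt{S(n)/n}\Big)\Phi(n)\le S(n)\le \Phi(n).\]
\item[(b)] $\lam(k)\le L(k)/k\le 4\lam(k)$ for every $k\ge 1$.
\end{itemize}
\end{thm}

Part (a) transfers leading constants as well as exponents. For instance, if $\lam(k)\sim ck^{\alpha-1}$ with $0<\alpha<1$, then
\[S(n)\sim \frac{2-\alpha}{1-\alpha}\big((1-\alpha)cn\big)^{1/(2-\alpha)}.\]
Its proof shows that digraphs obtained by attaching leaves to a core are asymptotically extremal for $S$. Together with (b), it gives an equivalence at every scale.

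\begin{cor}\label{cor:equiv}
Let $g$ be any non-decreasing function on the positive integers with $1\le g(k)\le k$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $c>0$ such that $L(k)\ge c\,g(k)$ for all $k$.
\item[(ii)] There is $c'>0$ such that $S(n)\ge c'k$ whenever $n\ge\max\{2,k^2/g(k)\}$.
\end{itemize}
\end{cor}

The case $g(k)=k^\alpha$ is the main theorem of~\cite{SpiroEq}. For an intermediate rate such as $g(k)=k\exp(-(\log k)^{2/3})$, that theorem does not apply, and Rutschmann's transfer loses a factor $\exp(\Theta((\log n)^{1/3}))$.

Our second result improves both exponents in \eqref{eq:WC} when no vertex has very large out-degree.

\begin{thm}\label{thm:beyond}
For every $\delta>0$ there is $\ep>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(a)] Every $n$-vertex digraph with maximum out-degree at most $n^{1-\delta}$ has a quasi-kernel $Q$ with $|N^+[Q]|\ge n^{3/4+\ep}$.
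\item[(b)] Every source-free $n$-vertex digraph with maximum out-degree at most $n^{4/5-\delta}$ has a quasi-kernel $Q$ with $|Q|\le n-n^{4/5+\ep}$.
\end{itemize}
\end{thm}

Our $\ep$ is exponentially small in $1/\delta$. The degree hypothesis enters the proof of (a) only once, in the last line of Lemma~\ref{lem:trap}, but we have not been able to remove it. In particular we do not improve \eqref{eq:WC} for arbitrary digraphs, and we settle neither conjecture.

\section{Preliminaries}
A \emph{deletion sequence} of a digraph $D$ is a sequence $I_1,\dots,I_t$, with $t\ge0$, such that $I_i$ is an independent set of $D_i$, where $D_1=D$ and $D_{i+1}=D_i-N^+_{D_i}[I_i]$. We call passing from $D_i$ to $D_{i+1}$ a \emph{step at $I_i$}, and we call $D_{t+1}$ a \emph{residual} of $D$. The next lemma is the argument of Chv\'atal and Lov\'asz, in essentially the form used in~\cite{Rut,SpiroEq}.

\begin{lem}\label{lem:ext}
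Let $I_1,\dots,I_t$ be a deletion sequence of $D$ and let $R$ be a quasi-kernel of $D_{t+1}$. Then $D$ has a quasi-kernel $K$ such that the sets $K_i=K\cap V(D_i)$ satisfy $K_{t+1}=R$ and, for each $i\le t$,
\[K_i\text{ is a quasi-kernel of }D_i,\qquad I_i\sub N^+[K_i],\qquad K_i\sub I_i\cup K_{i+1}.\]
\end{lem}
\begin{proof}
Put $K_{t+1}=R$, $K_i=K_{i+1}\cup(I_i\sm N^+(K_{i+1}))$, and $K=K_1$. There is no arc from $I_i$ to $D_{i+1}$, so $K_i$ is independent. It covers $I_i$, so it reaches $N^+_{D_i}[I_i]$ in at most two steps, and by downward induction it does the same for $V(D_{i+1})$. Finally, $I_j\cap V(D_i)=\emptyset$ for $j<i$, which gives $K\cap V(D_i)=K_i$.
\end{proof}

Following~\cite{Rut,SpiroEq}, a set is \emph{extendable} in $D$ if it lies in a quasi-kernel of $D$, and a vertex $v$ is \emph{eligible} if $\{v\}$ is extendable. We will use two consequences of Lemma~\ref{lem:ext} freely: a set which is extendable in a residual of $D$ is extendable in $D$, and all the sets of a deletion sequence are covered by a single quasi-kernel.

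\section{Proof of Theorem~\ref{thm:main}}
We start with the upper bound on $S$. The construction is Spiro's attachment of leaves~\cite{SpiroGen,SpiroEq}, with the number of leaves at a vertex now dictated by its weight.

\begin{lem}\label{lem:upper}
For all $n\ge 2$ and $k\ge 1$ we have $S(n)\le k+n\lam(k)$.
\end{lem}
\begin{proof}
Write $\lam=\lam(k)$. We may assume $k<n$ and $\lam<1$. Among the pairs $(G,w)$ attaining $\lam(k)$, choose one with the fewest vertices.

We claim that $G$ is source-free. Suppose $v$ is a source, and let $x=w(N^+[v])$. Adding $v$ to any quasi-kernel of $G'=G-N^+[v]$ gives a quasi-kernel of $G$. Thus $x\le\lam<1$, and each quasi-kernel of $G'$ covers at most a fraction $(\lam-x)/(1-x)\le\lam$ of the weight of $G'$. This contradicts the choice of $G$.

Since $\sum_v\lfloor nw(v)\rfloor\ge n-|V(G)|$, there are integers $0\le a_v\le nw(v)$ with sum $n-|V(G)|$. Give each $v\in V(G)$ exactly $a_v$ new out-neighbors which have no other arcs. The resulting digraph is source-free and has $n$ vertices. If $Q'$ is one of its quasi-kernels, then $Q=Q'\cap V(G)$ is a quasi-kernel of $G$, and $Q'$ contains all leaves attached outside $N^+_G[Q]$. Hence
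\[n-|Q'|\le k+\sum_{v\in N^+_G[Q]}a_v\le k+n\lam.\qedhere\]
\end{proof}

For the lower bound we need to find a weighted core inside an arbitrary source-free digraph. The first step is taken from Spiro's proof in~\cite{SpiroEq}, which builds on~\cite{ALP}. We restate it with weights and include the proof.

\begin{lem}\label{lem:core}
Let $D$ be a source-free $n$-vertex digraph whose smallest quasi-kernel has $n-s$ vertices. Then $D$ has an induced subdigraph $G$ with at most $s$ vertices and a non-negative weighting $w$ with $w(V(G))\ge n-2s$ such that
\[w(N^+_G[R])\le |R|\quad\text{for every quasi-kernel }R\text{ of }G.\]
\end{lem}
\begin{proof}
Let $Q$ be a smallest quasi-kernel and let $G=D-N^+[Q]$. Choosing one in-neighbor in $Q$ for each vertex of $N^+(Q)$ gives a set $Q_1\sub Q$ with $N^+(Q_1)=N^+(Q)$ and $|Q_1|\le s$. Let $Q_2=Q\sm Q_1$.

Each $v\in Q_2$ has an in-neighbor $p(v)$, which is not in $Q$. It is not in $N^+(Q)$ either, since then $Q\sm\{v\}$ would be a quasi-kernel. So $p$ maps $Q_2$ to $V(G)$. Set $w(u)=|p^{-1}(u)|$, so that the total weight is $|Q_2|\ge n-2s$.

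Given a quasi-kernel $R$ of $G$, let $C$ be the set of vertices of $Q_2$ which $R$ reaches in at most two steps in $D$. Then $|C|\ge w(N^+_G[R])$. The set
\[Q'=R\cup(Q_2\sm C)\cup(Q_1\sm N_D^+(R))\]
is independent, as no arc goes from $Q$ to $G$. It reaches $V(G)\cup Q_2$ in at most two steps. It covers $Q_1$, so it also reaches $N^+(Q)$ in at most two steps. Thus $Q'$ is a quasi-kernel of $D$, and $|Q'|\ge|Q|$ gives $|C|\le|R|$.
\end{proof}

Bounding $|R|$ by $s$ at this point would only compare $s$ with $k$ and $n\lam(k)$ separately. To obtain their sum, we pass to a residual of $G$ in which a heaviest quasi-kernel has few vertices. Its extension to $G$ must still be large, so $G$ has many vertices outside the residual.

\begin{lem}\label{lem:lower}
For all $n\ge 2$ we have $S(n)\ge\big(1-4\sqrt{S(n)/n}\big)\Phi(n)$.
\end{lem}
\begin{proof}
Let $s=S(n)\ge 1$ and $\sigma=\sqrt{s/n}$. We may assume $\sigma<1/4$. Let $t=\lfloor1/\sigma\rfloor$, so that $1/t\le 4\sigma/3$ and $(t+1)s\le 5\sigma n/4$. Apply Lemma~\ref{lem:core} to a digraph attaining $S(n)$ to get $G$ and $w$.

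Let $G_1=G$. For $i=1,\dots,t$, let $R_i$ be a quasi-kernel of $G_i$ maximizing $w(N^+_{G_i}[R_i])$, and obtain $G_{i+1}$ by a step at $R_i$. By Lemma~\ref{lem:ext}, some quasi-kernel $K$ of $G$ has $K\cap V(G_i)=R_i$. Therefore
\begin{equation}\label{eq:key}
w(N^+_{G_i}[R_i])\le w(N_G^+[K])\le|K|\le |R_i|+s-|V(G_i)|.
\end{equation}
In particular each step removes weight at most $s$, so for every $i\le t$ we have
\[w(V(G_i))\ge n-(t+1)s\ge(1-5\sigma/4)n>0.\]
The sets $R_i$ are disjoint, so $|R_i|\le s/t$ for some $i$. For this $i$ put $k=|V(G_i)|\ge1$. The left side of \eqref{eq:key} is at least $\lam(k)w(V(G_i))$, and hence
\[(1+4\sigma/3)s\ge k+(1-5\sigma/4)n\lam(k)\ge(1-5\sigma/4)\Phi(n).\]
This implies $s\ge(1-4\sigma)\Phi(n)$.
\end{proof}

It remains to remove the weights. Blowing up vertices does this~\cite{SpiroGen}, but we cannot afford to increase the number of vertices, so vertices of tiny weight are an obstacle. We prune them using an idea from Rutschmann's reduction~\cite[Section 4]{Rut}.

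\begin{lem}\label{lem:weights}
For all $k\ge1$ we have $k\lam(k)\le L(k)\le 4k\lam(k)$.
\end{lem}
\begin{proof}
Uniform weights give the first inequality. For the second, let $(G,w)$ attain $\lam(k)$. As long as the current residual has an independent set $I$ with $2k\,w(N^+[I])<|N^+[I]|$, take a step at $I$. These steps remove total weight at most $1/2$, and every quasi-kernel $Q$ of the final residual $G'$ satisfies
\[|N^+_{G'}[Q]|\le 2k\,w(N^+_{G'}[Q])\le 2k\lam(k).\]

Since $|V(G')|\le k\le 2k\,w(V(G'))$, we can choose integers $1\le b_v\le 1+2kw(v)$ for $v\in V(G')$ with sum $k$. Replace each $v$ by $b_v$ independent copies, and each arc $uv$ by all arcs from copies of $u$ to copies of $v$. A quasi-kernel of this $k$-vertex digraph projects to a quasi-kernel $Q$ of $G'$, and it covers at most $\sum_{v\in N^+_{G'}[Q]}b_v\le4k\lam(k)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
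Lemmas~\ref{lem:upper}, \ref{lem:lower}, and~\ref{lem:weights} give all the stated inequalities. For the asymptotic formula, let $\theta$ be the limit of the non-increasing sequence $\lam(k)$, and note that $\Phi(n)/n\to\theta$. If $\theta=0$, then $S(n)/n\to0$ and the formula follows from the inequalities. Suppose $\theta>0$. Regular tournaments show that $\theta\le1/2$, and $L(k)\ge\theta k$ for all $k$. So \eqref{eq:AGLM} gives $S(n)\ge\theta n=(1-o(1))\Phi(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Assume (i), and let $n\ge\max\{2,k^2/g(k)\}$. As $\lam$ is non-increasing, Theorem~\ref{thm:main}(b) gives
\[\Phi(n)\ge\min\{k,n\lam(k)\}\ge\min\{1,c/4\}\,k.\]
The ratio $S(n)/\Phi(n)$ is positive and tends to $1$, so (ii) follows.

Now assume (ii), with $c'\le1$. Given $k$, let $k'=\lceil2k/c'\rceil$ and $n=\lceil k'^2/g(k')\rceil\ge2$. Then $2k\le S(n)\le k+n\lam(k)$, so $L(k)\ge k\lam(k)\ge k^2/n\ge (c')^2g(k)/18$.
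\end{proof}

\section{Proof of Theorem~\ref{thm:beyond}}
Throughout this section $n$ is sufficiently large and $\log$ is the natural logarithm.

Suppose that no quasi-kernel covers more than $n^{3/4+\ep}$ vertices. Then a random independent set must fail to be a quasi-kernel, and this failure produces a vertex $z$ whose in-neighbors can be deleted cheaply. Taking a step at $z$ and then deleting its in-neighbors forces the final quasi-kernel to contain one of the vertices we used. We call this a trap. After many traps, the forced vertices must have nearly the same out-neighbors. Such vertices can be deleted cheaply too, which lets us start again and force a disjoint set of vertices. Nesting this a bounded number of times requires more than $n$ vertices.

We begin with the tool for cheap deletion. Its proof counts deletion sequences, an idea of Wang and Chen~\cite{WC}; compare their Lemma 4.2, which has exponent $3/7$ where we need $1/3$.

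\begin{lem}\label{lem:clean}
Let $G$ be a digraph on at most $n$ vertices, let $E\sub V(G)$ contain all eligible vertices, and let $r$ be a positive integer with $|N^+[Q]\cap E|\le r$ for every quasi-kernel $Q$. Let $W,Y\sub V(G)$ and $d\ge1$ be such that each $v\in W$ covers at most $d$ vertices of $E\sm Y$. Then some deletion sequence deletes all of $W$ and at most $d^{1/3}r\log^2n$ vertices of $E\sm Y$.
\end{lem}
\begin{proof}
The \emph{cost} of a residual of $G$ is the number of vertices of $E\sm Y$ it is missing. A step at an extendable set adds at most $r$ to the cost. Let
\[g=\big\lceil30\big(d\log_2(n+1)\big)^{1/3}\big\rceil,\qquad M=\lfloor gr/d\rfloor+1.\]
It suffices to find a residual of cost at most $6gr$ containing at most half of $W$, since $\log_2n+1$ repetitions then prove the lemma. Suppose there is none.

Take steps at quasi-kernels covering more than $|W|/2g$ remaining vertices of $W$ for as long as possible. By our supposition there are fewer than $g$ such steps. Then take steps at quasi-kernels of size more than $r/g$ for as long as possible. Again there are fewer than $g$, because these sets are disjoint subsets of $E$ covered by one quasi-kernel of $G$. We reach a residual $H$ of cost at most $2gr$. In every residual $F$ of $H$, each quasi-kernel has size at most $r/g$ and covers at most $|W|/2g$ vertices of $W\cap V(F)$. In particular, $F$ has at most $(n+1)^{r/g}\le2^{gM}$ quasi-kernels.

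Call a set \emph{short} in $F$ if it is extendable in $F$ and has at most $M$ vertices.

\begin{claim}\label{cl:short}
Every residual $F$ of $H$ of cost at most $5gr$ has at least $g^M$ short sets.
\end{claim}
\begin{proof}
Starting from $F$, take steps at single vertices $v_1,\dots,v_M\in W$. Before each step the cost is at most $5gr+(M-1)d\le6gr$, so there are at least $(|W|/2)^M$ such sequences. Each is covered by a quasi-kernel of $F$, and hence by a short set. A given short set covers at most $(|W|/2g)^M$ sequences.
\end{proof}

We will use the following observation twice. Consider a rooted tree with all leaves at depth $g$, in which every other node has at least $b^M$ children, and whose leaves carry at most $2^{gM}$ different labels. Some label $K$ appears on at least $(b/2)^{gM}$ leaves. Call a node \emph{good} if its subtree contains a leaf labelled $K$. Walk down from the root, always moving to a child whose subtree has the most such leaves. If the $i$th node of the walk has $c_i$ good children, then
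\begin{equation}\label{eq:walk}
c_1c_2\cdots c_g\ge(b/2)^{gM}.
\end{equation}

\begin{claim}\label{cl:family}
Every residual $F$ of $H$ of cost at most $4gr$ has an extendable set $P$ and a family $\mathcal T$ of at least $(g/2)^M$ short sets such that each $T\in\mathcal T$ satisfies $T\sub N^+[P]$ and $(P\sm T)\cap N^+[T]=\emptyset$.
\end{claim}
\begin{proof}
Form the tree of deletion sequences of $F$ of length at most $g$ in which each set is short in the current residual. Label each leaf by a quasi-kernel of $F$ supplied by Lemma~\ref{lem:ext}. By Claim~\ref{cl:short} we may take $b=g$ in \eqref{eq:walk}. So some node, with residual $F'$ say, has at least $(g/2)^M$ good children. Let $\mathcal T$ be the corresponding short sets and let $P=K\cap V(F')$. The two properties follow by applying the conclusion of Lemma~\ref{lem:ext} to a leaf labelled $K$ in the subtree of each good child.
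\end{proof}

For any $T\in\mathcal T$ we may take a step in $F$ at $T$ and then at $P\sm T$. This \emph{double step} adds at most $2r$ to the cost, and it deletes every member of $\mathcal T$. Fix $P$ and $\mathcal T$ for each $F$, and form the tree of all sequences of at most $g$ double steps from $H$. Label each leaf by a quasi-kernel of $H$ covering all the sets used, and apply \eqref{eq:walk} with $b=g/2$.

Let $A_i$ be the union of the short sets which give good children of the $i$th node of the walk. Then $A_i\sub N^+[K]\cap E$. The vertices of $A_i$ are present just before the $i$th double step and absent after it, so the sets $A_i$ are disjoint. Choosing one of these short sets for each $i$ and taking the union therefore yields $c_1\cdots c_g$ distinct subsets of $N^+[K]\cap E$, each of size at most $gM$. Thus
\[(g/4)^{gM}\le\binom{r+gM}{gM}\le\Big(e\Big(1+\frac{r}{gM}\Big)\Big)^{gM}.\]
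This gives $g/4\le e(1+d/g^2)$, which is false because $g\ge30d^{1/3}\ge 30$.
\end{proof}

Next we record two standard facts about random greedy processes.

\begin{lem}\label{lem:random}
Let $G$ be a digraph on at most $n$ vertices and let $E\sub V(G)$.
\begin{itemize}
\item[(a)] Let $0<p<1$. Go through $E$ in a fixed order, and at each vertex which is still present take a step with probability $p$. With probability at least $1-n^{-2}$, every vertex of the resulting residual $B$ has at most $3p^{-1}\log n$ in-neighbors in $E\cap V(B)$.
\item[(b)] If the underlying graph of $G[E]$ has maximum degree at most $\Delta$, where $\Delta\ge1$, then there is a random independent set $I\sub E$ with $\Pr[I\cap X=\emptyset]\le e^{-|X|/8\Delta}$ for every $X\sub E$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $v$ violates the bound, then no step was taken at any of the first $\lceil3p^{-1}\log n\rceil$ in-neighbors of $v$ which were present at their turn. This has probability at most $n^{-3}$.

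(b) Mark each vertex of $E$ independently with probability $p=1/4\Delta$, and let $I$ be a maximal independent set of marked vertices. If $I$ misses $X$, then every marked vertex of $X$ has a marked neighbor outside $X$. For $v\in E\sm X$ let $a_v\le\Delta$ be its number of neighbors in $X$, so that $\sum a_v\le\Delta|X|$. Exposing the marks outside $X$ first, we get
\[\Pr[I\cap X=\emptyset]\le e^{-p|X|}\prod_{v\in E\sm X}\big(1+p(e^{pa_v}-1)\big)\le e^{-p|X|+2p^2\Delta|X|}=e^{-|X|/8\Delta}.\qedhere\]
\end{proof}

Combining the last two lemmas lets us cover vertices with few eligible in-neighbors.

\begin{lem}\label{lem:lowin}
Let $G$ be a digraph on at most $n$ vertices, let $d\ge1$, and let $U$ be a set of vertices each of which is covered by at most $d$ eligible vertices. Then some quasi-kernel covers at least $|U|/(d^{1/3}\log^4n)$ vertices of $U$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:random}(a) with $E$ the set of eligible vertices and $p=1/2d$. Each vertex of $U$ survives with probability at least $1/2$. So there is a residual $B$ containing at least $|U|/3$ vertices of $U$ in which each vertex has at most $d'=6d\log n$ in-neighbors from $E$.

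Let $B'$ be any nonempty residual of $B$. The set $E'=E\cap V(B')$ contains all eligible vertices of $B'$, and so is nonempty. Let $r$ be the largest number of vertices of $E'$ covered by a quasi-kernel of $B'$. The set $W$ of vertices of $E'$ which cover at most $2d'+1$ vertices of $E'$ has size at least $|E'|/2$. Lemma~\ref{lem:clean} with $Y=\emptyset$ now gives
\[|E'|/2\le(2d'+1)^{1/3}r\log^2n.\]
Hence $O(d^{1/3}\log^{10/3}n)$ greedy steps at quasi-kernels delete all of $E\cap V(B)$, and therefore all of $B$. The step which deletes the most vertices of $U$ extends to the required quasi-kernel of $G$.
\end{proof}

We now set up the proof of part (a). We may assume $\delta\le1/20$. Let
\[\ell=\lceil3/\delta\rceil,\qquad\ep=\frac{\delta}{5\cdot10^\ell},\qquad m=\lfloor n^{3/4+\ep}\rfloor,\]
and note that $m^{5/4}\log^6n=o(n^{1-\delta})$. Suppose for contradiction that $D$ has $n$ vertices and maximum out-degree at most $n^{1-\delta}$, and that each of its quasi-kernels covers at most $m$ vertices.

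Apply Lemma~\ref{lem:random}(a) to the eligible vertices of $D$ with $p=1/10m$. Each step deletes at most $m$ vertices, so the expected number deleted is at most $n/10$. We may therefore fix a residual $F_0$ with at least $3n/4$ vertices in which every vertex has at most $30m\log n$ eligible in-neighbors.

A \emph{trap} in a residual $F$ is a deletion sequence of $F$ which begins with a single vertex $z$, deletes all in-neighbors of $z$ in $F$, and satisfies $|N^+_D[P]|\le2n^{1-\delta}$. Here $P$, the \emph{support} of the trap, is the union of the sets in the sequence.

\begin{lem}\label{lem:trap}
Every residual $F$ of $F_0$ with at least $n/2$ vertices has a trap.
\end{lem}
\begin{proof}
Let $E$ be the set of eligible vertices of $F$, and let $d=m^{3/4}$. For $z\in V(F)$, let $E_z$ be the set of vertices of $E$ which reach $z$ in $F$ by a directed path of length at most two.

We claim that $|E_z|\le m\log^3n$ for some $z$. Suppose not. The underlying graph of $F[E]$ has maximum degree at most $\Delta=31m\log n$. Let $I$ be given by Lemma~\ref{lem:random}(b). With probability at least $1-1/n$ it meets every $E_z$, and is then a quasi-kernel of $F$. Hence $\mathbb E|N^+_F[I]|\le m+1$. On the other hand, by Lemma~\ref{lem:lowin} at most $m^{5/4}\log^4n\le n/4$ vertices of $F$ are covered by $d$ or fewer vertices of $E$. Each of the others is covered by $I$ with probability at least $1-e^{-d/8\Delta}\ge d/16\Delta$. So
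\[\mathbb E|N^+_F[I]|\ge\frac{nd}{64\Delta}\ge\frac{n}{m^{1/4}\log^2n}>m+1,\]
a contradiction.

Take a step at such a vertex $z$. Let $F'$ be any later residual and let $U$ be the set of in-neighbors of $z$ in $F'$. An eligible vertex of $F'$ which covers a vertex of $U$ lies in $E_z$. If at least half of the vertices of $U$ are each covered by more than $d$ eligible vertices of $F'$, then one eligible vertex covers at least $|U|d/(2m\log^3n)$ of them. Otherwise Lemma~\ref{lem:lowin} applies to half of $U$. In both cases some extendable set of $F'$ covers at least $|U|/(2m^{1/4}\log^4n)$ vertices of $U$.

It follows that at most $m^{1/4}\log^6n$ steps at extendable sets delete all in-neighbors of $z$. The support $P$ of the whole sequence satisfies
\[|N^+_D[P]|\le|N^+_D[z]|+m^{5/4}\log^6n\le2n^{1-\delta}.\qedhere\]
\end{proof}

We finish by showing that traps cannot be this plentiful.

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
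We first prove (a), continuing with the notation above. A \emph{plan} from a residual $F$ is a deletion sequence of $F$ together with some disjoint blocks of consecutive terms, each of which is a trap in the residual where it starts. The \emph{price} of a plan is the number of vertices it deletes, plus $n^{1-\delta/4}$ for each of its traps. A \emph{transversal} of a plan is a set $R$ which meets the support of each of its traps and satisfies $|N^+_D[R]|\le m$. Set
\[J=\lfloor n^{\delta/2}\rfloor,\qquad\gamma_j=10^j\ep,\qquad C_j=n^{1-\gamma_j}\qquad(0\le j\le\ell).\]

\begin{claim}\label{cl:nest}
For each $0\le j\le\ell$ there are a residual $F_j$ of $F_0$ with at least $3n/4-\sum_{i<j}C_i$ vertices and a set $X_j$ of at most $n/J^j$ vertices such that every plan from $F_j$ of price at most $C_j$ has a transversal inside $X_j$.
\end{claim}
\begin{proof}
For $j=0$ take $X_0=V(D)$. Given a plan from $F_0$, let $K$ be a quasi-kernel supplied by Lemma~\ref{lem:ext}. If a trap of the plan starts at $z$ in the residual $F$, then some $v\in K\cap V(F)$ covers $z$. The trap deletes $v$, so the inclusions $K_i\sub I_i\cup K_{i+1}$ place $v$ in its support. As $K$ is extendable in $D$, it is a transversal.

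Now suppose $F_j$ and $X_j$ are given, with $j<\ell$. Let $d=n^{3/4-7\gamma_j}$ and $u=\lceil m/d\rceil$. Since $\ep\le\gamma_j$, we have
\begin{equation}\label{eq:budget}
d^{1/3}m\log^2n\le C_j/4,\qquad uC_{j+1}\le C_j/2.
\end{equation}
For $Y\sub V(D)$ define
\[Z(Y)=\{v\in V(D):|N^+_D[v]\sm Y|\le d\}.\]
We construct plans $\Pi_1,\dots,\Pi_J$ in turn, \emph{each starting from $F_j$} and each of price at most $C_j$. Let $Y_i$ denote the union of the sets $N^+_D[P]$ over the supports $P$ of the traps of $\Pi_i$. The bound on the price gives $|Y_i|\le2C_jn^{-3\delta/4}$.

To construct $\Pi_i$, let $Y=Y_1\cup\dots\cup Y_{i-1}$, so $|Y|\le C_j/4$. Apply Lemma~\ref{lem:clean} to $F_j$ with $E=V(F_j)$ and $r=m$. By \eqref{eq:budget}, we can delete all of $Z(Y)\cap V(F_j)$ while deleting at most $C_j/2$ vertices in total. Begin $\Pi_i$ with this sequence, with no traps. Then repeat the following for as long as possible: append a plan from the current residual which has price at most $C_{j+1}$ and has no transversal inside $X_j\cap Z(Y_i)$, where $Y_i$ is computed from the traps appended so far.

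Fewer than $u$ plans are appended. Indeed, after $u$ of them the total price would be at most $C_j$, so the whole plan would have a transversal $R\sub X_j$. For $1\le a\le u$, the vertices of $R$ in the supports of the $a$th appended plan form a transversal of that plan inside $X_j$. So one of them, say $v_a$, lies outside $Z(Y_i)$ for the value $Y_i$ had just before that plan was appended. This value contains $N^+_D[v_1],\dots,N^+_D[v_{a-1}]$. Each $v_a$ therefore covers more than $d$ new vertices, and $|N^+_D[R]|>ud\ge m$, a contradiction.

Thus $\Pi_i$ has price at most $C_j$. Let $F^{(i)}$ be its final residual, and put
\[X^{(i)}=X_j\cap Z(Y_i)\cap V(F^{(i)}).\]
Since the process stopped, each plan from $F^{(i)}$ of price at most $C_{j+1}$ has a transversal inside $X_j\cap Z(Y_i)$. Its supports lie in $V(F^{(i)})$, so it has a transversal inside $X^{(i)}$.

If $i'<i$, then $X^{(i')}\sub Z(Y_1\cup\dots\cup Y_{i-1})$, and this set is disjoint from $V(F^{(i)})$. So $X^{(1)},\dots,X^{(J)}$ are disjoint subsets of $X_j$. Take $X_{j+1}$ to be the smallest of them and $F_{j+1}$ the corresponding residual.
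\end{proof}

Since $J^\ell>n$, the set $X_\ell$ is empty. But $F_\ell$ has at least $n/2$ vertices, so it has a trap by Lemma~\ref{lem:trap}. This trap is a plan of price at most $2n^{1-\delta}+n^{1-\delta/4}\le n^{1-\delta/5}=C_\ell$, and it has no empty transversal. This contradicts Claim~\ref{cl:nest} and proves (a).

For (b), we may again assume $\delta\le1/20$. Let $D$ be as in the statement, and take $s$, $G$, and $w$ from Lemma~\ref{lem:core}. We may assume $s\le n/4$. Delete $G$ by repeatedly taking a step at a quasi-kernel which covers as many vertices as possible. Each of these quasi-kernels extends to one of $G$, so each step removes weight at most $s$. Hence there are at least $n/2s$ steps.

Let $\ep_0<1/4$ be given by (a) with $\delta/2$ in place of $\delta$, and let $k_0=n^{4/5-\delta/2}$. A residual with $k\ge k_0$ vertices has maximum out-degree at most $k^{1-\delta/2}$, so the next step deletes at least $k^{3/4+\ep_0}$ vertices. Summing over dyadic ranges of $k$, there are $O(s^{1/4-\ep_0})$ such steps. By \eqref{eq:WC} there are $O(k_0^{1/4})$ further steps. Therefore
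\[n=O\big(s^{5/4-\ep_0}+s\,n^{1/5-\delta/8}\big),\]
which gives $s\ge n^{4/5+\ep'}$ for some $\ep'>0$ depending only on $\delta$. The theorem holds with the smaller of $\ep$ and $\ep'$.
\end{proof}

\end{document}
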